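\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\aq}[2]{\left(#1;q\right)_{#2}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\keywords{Smallest parts function, congruence families, mock theta functions,
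Bailey pairs, spt-crank, Shimura lift, supersingular elliptic curves}
\subjclass[2020]{Primary 11P83, 11F33, 11F37}

\title{Uniform Bounds for the Primes in SPT-Type Congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
The congruences for Andrews' smallest parts function extend to all powers of
$5$, $7$, and $13$. We show that such families of congruences come from mock
theta functions. Suppose a mock modular form of weight $3/2$ with pole order
$\nu>0$ has congruences modulo all powers of a prime $\ell\ge5$, and $\ell$
divides neither the level nor the numerator of $\nu$. Then there is a mock theta
function with pole order $\nu/\ell$. We deduce that $\ell\le C\nu$, where $C$ is an
absolute constant. This bound is independent of the level and is best possible
apart from the value of $C$. We also show that the spt-crank of any Bailey pair
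satisfying mild positivity and growth conditions can explain a Ramanujan type
congruence only for primes up to $11$.
\end{abstract}

\maketitle

\section{Introduction}

We recall that $\spt(n)$ is the total number of smallest parts in the partitions
of $n$. For example, the partitions $3$, $2+1$, and $1+1+1$ give $\spt(3)=5$.
Andrews \cite{Andrews} proved that
\begin{align*}
	\spt(5n+4)&\equiv 0\pmod 5,
	&\spt(7n+5)&\equiv 0\pmod 7,
	&\spt(13n+6)&\equiv 0\pmod{13}.
\end{align*}
These congruences have been strengthened in two ways. First, each begins an
infinite family. Garvan \cite{GarvanPowers} proved for $\ell=5,7,13$ that
\begin{align}\label{EqGarvan}
	\spt(n)\equiv 0\pmod{\ell^{\lfloor (j+1)/2\rfloor}}
	\qquad\mbox{whenever } 24n\equiv 1\pmod{\ell^j}.
\end{align}
Second, the congruences modulo $5$ and $7$ are explained by the spt-crank of
Andrews, Garvan, and Liang \cite{AGL}.

Bailey pairs give an unlimited supply of similar functions. We write
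$\aq{z}{n}=\prod_{j=0}^{n-1}(1-zq^j)$ and $\aq{z,w}{n}=\aq{z}{n}\aq{w}{n}$.
A Bailey pair $X=(\alpha,\beta)$ relative to $(1,q)$ consists of sequences with
\begin{align*}
	\beta_n=\sum_{k=0}^n\frac{\alpha_k}{\aq{q}{n-k}\aq{q}{n+k}}.
\end{align*}
Its spt-crank-type function is
\begin{align}\label{EqSX}
	S_X(z,q)=\frac{\aq{q}{\infty}}{\aq{z,z^{-1}}{\infty}}
	\sum_{n=1}^\infty \aq{z,z^{-1}}{n}q^n\beta_n
	=\sum_{n=1}^\infty\sum_{m=-\infty}^\infty M_X(m,n)z^mq^n,
\end{align}
and its spt-type function is $\spt_X(n)=\sum_m M_X(m,n)$. Andrews' function
comes from $\beta_n=1/\aq{q}{n}$. We let $M_X(k,t,n)$ be the sum of the
$M_X(m,n)$ with $m\equiv k\pmod t$. The crank explains the congruence
$\spt_X(An+B)\equiv0\pmod t$ when $M_X(k,t,An+B)$ does not depend on $k$.

Allowing other products in place of $\aq{q}{\infty}$, Jennings-Shaffer, in part with
Garvan, found congruences for fifteen such functions in a series of papers ending
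with \cite{JS}. Only the primes $3$, $5$, and $7$ occur there, and \cite{JS}
closes by predicting that many more functions remain to be found. This raises
the question of whether new functions can bring arbitrarily large primes.

For one function at a time the situation is understood. Ahlgren and Boylan
\cite{AB} showed that the partition function has no congruences
$p(\ell n+b)\equiv0\pmod\ell$ besides those of Ramanujan, and Rolen
\cite{Rolen1,Rolen2} recently showed that Andrews' list is complete as well.
Wang \cite{Wang} proved that a fixed weakly holomorphic or mock modular form of
weight $1/2$ or $3/2$, with rational coefficients and unary theta shadow, has such
congruences for only finitely many $\ell$ unless it is a combination of unary
theta series. Wang's bounds depend on the level. In weight $3/2$, Rolen and Wang
use Borcherds products whose poles lie at CM points that stay distinct modulo
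$\ell$. This requires $\ell$ to be large in terms of the level.

In this article we give bounds that do not depend on the level, for both of the
strengthened kinds of congruence. Like Rolen and Wang we study residues at CM
points, but we allow these points to collide modulo $\ell$. We show that the
cancellation needed for a family of congruences forces the existence of a
mock theta function of very slow growth, and then we bound the growth of mock
theta functions from below. We do not obtain a uniform bound for an isolated
congruence that neither extends to a family nor is explained by a crank.
In the next section we give the definitions and state our results.

\section{Preliminaries and Statement of Results}

Except where we discuss cranks, $\ell\ge5$ is a prime. We fix an isomorphism
$\C\cong\overline{\Q}_\ell$ and write $|\cdot|_\ell$ for the resulting absolute
value. We let $\Z_{(\ell)}$ be the ring of $\ell$-integral rational numbers
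and put $q=e^{2\pi i\tau}$.

Let $k\in\{1/2,3/2\}$ and $8\mid N$. By a \emph{mock modular form} of weight $k$
and level $N$ we mean the holomorphic part
\begin{align*}
	f=\sum_{n\in\frac1N\Z}c_f(n)q^n
\end{align*}
of a harmonic Maass form $\widehat f$ of weight $k$ on $\Gamma(N)$, with the
theta multiplier, whose shadow
$\xi_k\widehat f=2iy^k\overline{\partial\widehat f/\partial\overline\tau}$
is a linear combination of unary theta series. The shadow may be zero, so weakly
holomorphic forms are included. When $k=1/2$ we call $f$ a \emph{mock theta
function}. The \emph{pole order} of $f$ is the least $\nu\ge0$ such that the
holomorphic part of $\widehat f|_k\gamma$ is $O(q^{-\nu})$ for every
$\gamma\in\SL_2(\Z)$.

Suppose $\ell\nmid N$. We say that $f$ has a \emph{congruence family} at $\ell$ if
\begin{align}\label{EqFamily}
	\lim_{j\to\infty}\ \sup_{n\in\ell^j\Z_{(\ell)}}|c_f(n)|_\ell=0.
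\end{align}
For integer coefficients this says that for each $r$ there is a $j$ such that
$c_f(\ell^jn)\equiv0\pmod{\ell^r}$ for all $n\in\frac1N\Z$. We assume nothing
about how $j$ grows with $r$. Our main result is the following.

\begin{theorem}\label{TheoremBound}
There is an absolute constant $C$ with the following property. Let $f$ be a mock
modular form of weight $3/2$, level $N$, and pole order $\nu>0$. If $f$ has a
congruence family at a prime $\ell\ge5$ dividing neither $N$ nor the numerator of
$\nu$, then
\begin{align*}
	\ell\le C\nu.
\end{align*}
\end{theorem}

Generating functions for smallest parts often have the form $f+\Theta F$, where
$\Theta=q\frac{d}{dq}$ and $F$ is weakly holomorphic of weight $-1/2$. Since
$\Theta F$ always satisfies (\ref{EqFamily}), Theorem \ref{TheoremBound} applies
to them as well. For example, by work of Bringmann \cite{Bringmann},
\begin{align}\label{EqSptForm}
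	\sum_{n=1}^\infty\spt(n)q^{n-1/24}+2\Theta\frac{1}{\eta(\tau)}
\end{align}
is a mock modular form with $\nu=1/24$. The product formula for the function
$S_{F3}(z,q)$ of \cite{JS} gives
\begin{align*}
	q^{-1/8}S_{F3}(1,q)
	=\frac{\eta(\tau)}{\eta(2\tau)^2}\cdot\frac{2E_2(2\tau)-E_2(\tau)}{16}
	+\frac12\Theta\frac{\eta(\tau)}{\eta(2\tau)^2},
\end{align*}
so here $\nu=1/8$. A single finite list of primes therefore accounts for the
congruence families, away from the level, of all forms with either of these
pole orders.

Theorem \ref{TheoremBound} rests on a connection between congruences and mock
theta functions.

\begin{theorem}\label{TheoremMock}
Under the hypotheses of Theorem \ref{TheoremBound}, there is a mock theta function
with pole order exactly $\nu/\ell$.

Suppose also that no negative exponent of $f$, at any cusp, is divisible by
$\ell$. Then for each $s\in\overline{\F}_\ell$ with $s^2\in\F_\ell^\times$ there is
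a mock theta function, of pole order at most $\nu/\ell$, whose principal part at
infinity is
\begin{align*}
	\sum_{\substack{n>0\\ n\equiv s^2 \pmod\ell}}\frac{c_f(-n)}{\sqrt n}\,q^{-n/\ell}.
\end{align*}
Here $\sqrt n$ is the square root that reduces to $s$.
\end{theorem}

For the form (\ref{EqSptForm}), the proof gives a vector of $(\ell-1)/2$ mock theta
functions whose only polar term is $q^{-1/24\ell}$. For $\ell=5$ and $\ell=7$
this is the shape of Ramanujan's fifth order pair $\chi_0,\chi_1$ and of his seventh
order triple $\mathcal F_0,\mathcal F_1,\mathcal F_2$, as one finds in \cite{Zagier}. These,
and the analogous vector for $\ell=13$, are among the optimal mock Jacobi forms
classified by Cheng and Duncan \cite{CD}. Thus the congruences (\ref{EqGarvan})
could not hold if such functions did not exist.

The dependence on $\nu$ in Theorem \ref{TheoremBound} cannot be improved.

\begin{theorem}\label{TheoremSharp}
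For every prime $\ell\ge5$ there is a weakly holomorphic form of weight $3/2$ and
level $24$, with coefficients in $\Z_\ell$, that satisfies the hypotheses of
Theorem \ref{TheoremBound} and has $\nu\le \ell/12+4$.
\end{theorem}

For congruences explained by a crank we need no modularity at all. We call a
Bailey pair \emph{positive} if the $\alpha_n$ and $\beta_n$ are rational functions
without poles in $|q|<1$, some $\beta_n$ with $n\ge1$ is not zero, and there is a
constant $D$ such that for all $n$
\begin{align*}
	\beta_n(q)\ge0\quad(0<q<1),
	\qquad\qquad
	|\alpha_n(q)|\le D(n+1)^D(1-|q|)^{-D}\quad(|q|<1).
\end{align*}
This class contains Slater's pairs $A(1)$, $A(3)$, $A(5)$, $A(7)$, $B(1)$, and $B(2)$.
It is closed under the step $\alpha_n\mapsto q^{n^2}\alpha_n$ of the Bailey chain.

\begin{theorem}\label{TheoremCrank}
Let $X$ be a positive Bailey pair, let $t,A\ge2$, and let $p$ be the least prime
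factor of $A$. If $M_X(k,t,An+B)$ is independent of $k$ for all large $n$, then
\begin{align}\label{EqCrankBound}
	1-\frac{12(t-1)}{t^2}\le\frac1{p^2}.
\end{align}
In particular $t\le14$, and if $t=A=\ell$ is prime then $\ell\le11$.

Suppose also that $\beta_n(q)\ge c^nq^{Dn^2}/\aq{q}{n}$ for some $c,D>0$, all
$n\ge1$, and $0<q<1$. Then (\ref{EqCrankBound}) is strict, so $t=A=\ell$ gives
$\ell\le7$.
\end{theorem}

Both bounds on $\ell$ are attained. Andrews' pair gives $\ell=7$. The pair with
$\beta_0=\beta_1=1$ and $\beta_n=0$ for $n\ge2$ is positive, and its $S_X(z,q)$ is $q$
times the crank generating function, so by \cite{GarvanCrank} it gives $\ell=11$.

In Section 3 we show that a congruence family makes the residues of the Shimura
lift cancel over the supersingular points, up to an Eisenstein part.
In Section 4 we interpret these residues with ternary theta series and prove
Theorem \ref{TheoremMock}. In Section 5 we prove Theorems \ref{TheoremBound} and
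\ref{TheoremSharp}. In Section 6 we prove Theorem \ref{TheoremCrank}. In Section 7
we discuss what remains open.

\section{Residues of the Shimura Lift}

To treat all levels at once we use adeles. We let $\A_f$ be the finite adeles of
$\Q$ and $\A'$ the finite adeles away from $\ell$. We let $\psi$ be the character of
$\A_f/\widehat\Z$ with $\psi(r)=e^{-2\pi ir}$ for $r\in\Q$. The metaplectic group
$\Mp_2(\A_f)$ acts in the usual way on forms of a given half-integral weight and
all levels, and $\mat1b01$ multiplies $q^n$ by $\psi(nb)$.

Let $K$ be the metaplectic cover of $\prod_{p\ne\ell}\SL_2(\Z_p)$. Let $f$ be a mock
modular form of weight $3/2$ and level prime to $\ell$, and let $W$ be the span of
the $K$-translates of $\widehat f$. This is the finite dimensional space spanned by the
$\widehat f|_{3/2}\gamma$ with $\gamma\in\SL_2(\Z)$. For $w\in W$ we write $c_w(n)$ for
the coefficients of the holomorphic part.

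\begin{lemma}\label{LemmaAllCusps}
If $f$ is weakly holomorphic and has a congruence family at $\ell$, then every
$w\in W$ has $\ell$-adically bounded coefficients and has a congruence family at $\ell$.
\end{lemma}
\begin{proof}
For a weakly holomorphic form $g$ of weight $3/2$ and any level, let
$\|g\|_\ell=\sup_n|c_g(n)|_\ell$. This norm is multiplicative. For large $r$ the form
$g^4\Delta^r$ is holomorphic of integral weight, so $\|g\|_\ell$ is finite. If
$\ell^a$ exactly divides the level of $g$, then $k\in K$ acts on $g$, up to a root of
unity, as a matrix in $\Gamma(\ell^a)$. By the $q$-expansion principle
\cite[VII, Corollaire 3.12]{DR} such matrices preserve integrality at $\ell$.
Applying this to $g^4\Delta^r$ gives $\|kg\|_\ell=\|g\|_\ell$.

Let $\pi_j$ keep the terms with exponent in $\ell^j\Z_{(\ell)}$. This is the average of
$\mat1b01$ over $b\in\ell^{-j}\Z_\ell$, so it commutes with $K$. Thus
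$\|\pi_jkf\|_\ell=\|\pi_jf\|_\ell\to0$.
\end{proof}

We fix a class $\delta\in\F_\ell^\times/\F_\ell^{\times2}$ and let $\mathcal N$ be the
set of positive elements of $\Z_{(\ell)}^\times$ in this class. We call a positive
$\kappa\in\Z_{(\ell)}^\times$ \emph{admissible} if $\leg{-\kappa\delta}{\ell}=-1$. Let
$V$ be the space of $2\times2$ matrices of trace zero. For admissible $\kappa$, let
$\mathcal S$ be the space of Schwartz functions on $V(\A')$, with the Weil
representation for the quadratic form $\kappa\det$. We consider any
\begin{align*}
	\ff\in(W\otimes\mathcal S)^K,
\end{align*}
which we view as a function from $V(\A')$ to $W$. It takes finitely many values.

Fix a lift $m\in K$ of $\mat{\ell}00{1/\ell}$. It sends $\phi(x)\in\mathcal S$ to
$\epsilon_0\leg{\kappa}{\ell}\phi(\ell x)$, where the root of unity $\epsilon_0$ does
not depend on $\kappa$. Therefore
\begin{align}\label{EqScaling}
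	\ff(\ell x)=-\varepsilon\, m^{-1}\ff(x),
\end{align}
where $\varepsilon$ is a root of unity depending only on $\ell$ and $\delta$. For
$n\in\mathcal N$ we define a linear functional $c^*(n)\in W^\vee$ by
\begin{align}\label{EqCStar}
	c^*_w(n)=\sum_{i=0}^\infty\varepsilon^i\,c_{m^{-i}w}(-\ell^{2i}n).
\end{align}
The sum is finite, and $c^*(n)$ is zero for all $n>\nu$ and for all but finitely
many $n$. Replacing $w$ by $\mat1b01w$, with $\mat1b01\in K$, multiplies every term by
$\psi(-nb)$.

For the rest of this section $f$ is weakly holomorphic. Together with the
characteristic function of $V(\Z_\ell)$, the function $\ff$ is a vector-valued form
of weight $3/2$ for a lattice in $(V,-\kappa\det)$, which has signature $(2,1)$. We
recall its regularized Shimura lift from Borcherds
\cite[Theorems 7.1 and 14.3]{Borcherds}; see also \cite{LZ}. This is a function
$\Phi(z,g)$ of $z$ in the upper half plane and $g\in\GL_2(\A')$, and it has the
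following three properties.

First, $\Phi\,dz$ is invariant under $(z,g)\mapsto(\gamma z,\gamma gk)$ for
$\gamma\in\GL_2^+(\Z_{(\ell)})$ and $k$ in the principal congruence subgroup of some
level $M\ge3$ prime to $\ell$. So it is a differential on the modular curve
$X(M)$, whose points are elliptic curves $E$ up to isogeny of degree prime to $\ell$,
with a level structure $\iota$ on the Tate module away from $\ell$.

Second, for large $y=\operatorname{Im}z$ we have
\begin{align}\label{EqLift}
	\Phi(z,g)&=b_0(g)+\frac{b_1(g)}{y}
	+\sum_{\substack{a,d\in\Z_{(\ell)}\\a,d>0}}I_g(a,d)\,e^{4\pi iadz},
\end{align}
where, with $x_{a,b}=\mat ab0{-a}$,
\begin{align*}
	I_g(a,d)&=\int_{\A'}c_{\ff(g^{-1}x_{a,b}g)}(\kappa a^2)\,\psi(-db)\,db.
\end{align*}
The term $b_1(g)/y$ is special to this weight.

Third, $\Phi-b_1/y$ is meromorphic with at most simple poles. Up to a fixed nonzero
constant, which we ignore, the residue of $\Phi\,dz$ at $(E,\iota)$ is
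\begin{align}\label{EqResidue}
	\sum_x\frac{c_{\ff(\iota^{-1}x\iota)}(-\kappa\Nm x)}{\Lie(x)}.
\end{align}
Here $x$ runs over the nonzero elements of trace zero in $\End(E)\otimes\Z_{(\ell)}$,
and $\Lie(x)$ is the scalar by which $x$ acts on the tangent space of $E$.

The curve $X(M)$ has good reduction at $\ell$. For a differential $\omega$ and a
supersingular point $P$ in characteristic $\ell$, we let $R_\omega(P)$ be the sum
of the residues of $\omega$ at all points reducing to $P$. We write $R$ for
$R_{\Phi\,dz}$, and we let $F$ send $(E,\iota)$ to its image under the Frobenius isogeny.

Let $E$ be supersingular. We call $x\in\End(E)\otimes\Z_{(\ell)}$ a \emph{unit vector}
if it has trace zero and $\ell\nmid\Nm x$. Such an $x$ acts on the tangent space by
some $\overline x\in\F_{\ell^2}^\times$ with $\overline x^{\,\ell}=-\overline x$, and so
$\kappa\Nm x\in\mathcal N$. We let $[x]$ be the square root of $-\Nm x$ that reduces
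to $\overline x$.

\begin{lemma}\label{LemmaResidues}
At a supersingular point we have
\begin{align*}
	R(E,\iota)=\sum_{x}\frac{c^*_{\ff(\iota^{-1}x\iota)}(\kappa\Nm x)}{[x]},
\end{align*}
where $x$ runs over the unit vectors. In particular $R\circ F=-R$.
\end{lemma}
\begin{proof}
By (\ref{EqResidue}), for each nonzero $x'$ of trace zero we must add $1/\Lie(x')$ over
the lifts of $E$ to which $x'$ lifts. If $\Nm x'$ has odd valuation at $\ell$, then the
inertia group permutes these lifts and exchanges the two square roots of
$-\Nm x'$, so the sum is zero.

Otherwise $x'=\ell^ix$ with $x$ a unit vector. By Gross \cite{Gross}, the lifts are the
canonical lift, on which $\Lie(x')=\ell^i[x]$, together with $\ell^{k-1}(\ell+1)$
quasi-canonical lifts of level $k$ for each $1\le k\le i$. A lift of level $k$ is the
image of a canonical lift under an isogeny of degree $\ell^k$. This isogeny reduces to
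the $k$th power of Frobenius, so on such a lift $\Lie(x')=(-1)^k\ell^i[x]$. The sum is
therefore
\begin{align*}
	\frac{1}{\ell^i[x]}\left(1+\sum_{k=1}^i(-1)^k\ell^{k-1}(\ell+1)\right)
	=\frac{(-1)^i}{[x]}.
\end{align*}
With (\ref{EqScaling}) and (\ref{EqCStar}) this gives the formula. Transporting $x$ and
$\iota$ by Frobenius leaves $\iota^{-1}x\iota$ unchanged and replaces $\overline x$ by
$-\overline x$, which gives the last statement.
\end{proof}

\begin{proposition}\label{PropEisenstein}
Suppose $f$ is weakly holomorphic and has a congruence family at $\ell$. Then
$T_pR=(1+p)R$ for every prime $p\equiv1\pmod{M}$ other than $\ell$.
\end{proposition}
\begin{proof}
Let $S_j$ be the Hecke correspondence given by all isogenies of degree $\ell^j$. So
$S_j(\Phi\,dz)$ is the sum of $\Phi(\gamma z,\gamma g)\,d(\gamma z)$ over
$\gamma=\mat{\ell^i}{t}{0}{\ell^{j-i}}$ with $0\le i\le j$ and $t$ modulo $\ell^{j-i}$.
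Let $v$ be the valuation at $\ell$. In the term $(a,d)$ of (\ref{EqLift}), the diagonal
part of $\gamma$ replaces $d$ by $\ell^{2i-j}d$ and contributes a factor $\ell^{2i-j}$.
The sum on $t$ contributes $\ell^{j-i}$ if $v(ad)\ge j-i$, and $0$ otherwise. After
renaming $d$, the nonconstant Fourier terms of $S_j\Phi$ are
\begin{align*}
	\sum_{\substack{a\in\Z_{(\ell)},\ d\in\Q\\a,d>0}}I_g(a,d)\,e^{4\pi iadz}
	\sum_{\substack{0\le i\le j,\ \ i\le v(ad)\\ 2i\le j+v(d)}}\ell^i .
\end{align*}
In $(S_j-S_{j-1})\Phi$ only the terms with $i=j$ or $2i=j+v(d)$ remain. In either
case $i+v(a)\ge j$.

Compact open subsets of $\A'$ have $\ell$-integral measure. So by Lemma
\ref{LemmaAllCusps} the numbers $|I_g(a,d)|_\ell$ are bounded, and they tend to zero
uniformly as $v(a)\to\infty$. Hence the nonconstant Fourier coefficients of
$(S_j-S_{j-1})\Phi$ tend to zero $\ell$-adically, uniformly at all cusps.

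Put $\omega=(T_p-1-p)(\Phi\,dz)$. As $p\equiv1\pmod M$, the operator $T_p$ multiplies
the terms $b_0$ and $b_1/y$ by $1+p$. So $\omega$ is a meromorphic differential with
poles only at CM points. Since $T_p$ commutes with $S_j$ and preserves
$\ell$-integrality, the $q$-expansions of $\omega_j=(S_j-S_{j-1})\omega$ tend to zero.

A meromorphic differential with poles only at CM points and with integral
$q$-expansions is regular along each component of the special fiber, by the
$q$-expansion principle. It then has an integral Laurent expansion on the boundary
of each residue disc, so the sum of its residues in the disc is integral. It follows
that $R_{\omega_j}\to0$.

On the other hand, $S_j$ has degree $d_j=1+\ell+\dots+\ell^j$, and an isogeny of degree
$\ell^j$ from a supersingular curve is the $j$th power of Frobenius. Thus
$R_{S_j\omega}=d_j\,R_\omega\circ F^j$. Now $R_\omega=(T_p-1-p)R$, so Lemma
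\ref{LemmaResidues} gives $R_\omega\circ F=-R_\omega$. Therefore
\begin{align*}
	R_{\omega_j}=(-1)^j(d_j+d_{j-1})R_\omega.
\end{align*}
As $d_j+d_{j-1}\equiv2\pmod\ell$, we conclude that $R_\omega=0$.
\end{proof}

\section{Proof of Theorem \ref{TheoremMock}}

We return to a general mock modular form $f$. Fix a supersingular curve $E$, let
$B=\End(E)\otimes\Q$, and let $B^0$ be the trace zero subspace. We identify
$B\otimes\A'$ with the $2\times2$ matrices over $\A'$, so that each supersingular point
is represented by some $g\in\GL_2(\A')$.

Let $\kappa$ be admissible, and let $s\in\overline{\F}_\ell$ be such that $s^2$ lies in
the class $\delta$. We define a function $e_s$ on $B^0\otimes\Q_\ell$. It takes the value
$\pm1$ on the $x$ of unit norm with $\sqrt{-\kappa}\,\overline x=\pm s$, and it is zero
elsewhere. Let $K_\ell$ be the metaplectic cover of the group of matrices
$\mat a{b/\ell}{\ell c}d$ with $\mat abcd\in\SL_2(\Z_\ell)$.

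For the form $\kappa\Nm/\ell$, the integral elements of $B^0\otimes\Q_\ell$ are the dual of
a lattice with discriminant group of order $\ell$, and $x\mapsto\overline x$ is the map to
this group. Hence, in the Weil representation for $\kappa\Nm$, the $e_s$ span a
representation $\rho$ of $K_\ell$ that is inflated from the odd half of a Weil
representation of $\SL_2(\F_\ell)$. It is irreducible and cuspidal, of dimension
$(\ell-1)/2$. Two admissible values of $\kappa$ differ by a square in $\Z_\ell^\times$, so
$\rho$ and its vectors $e_s$ do not depend on $\kappa$.

We put
\begin{align*}
	\mathcal V=W^\vee\otimes\rho,
	\qquad\qquad
	b(n)=c^*(n)\otimes\frac{e_{\sqrt n}}{\sqrt n}\in\mathcal V\quad(n\in\mathcal N),
\end{align*}
where the choice of $\sqrt n$ does not matter. Let $S_{3/2}$ be the space of cusp forms of
weight $3/2$ and all levels. For a map $h:\mathcal V\to S_{3/2}$ that commutes with $K$ and
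$K_\ell$, we define
\begin{align*}
	\Lambda_f(h)=\sum_{n\in\mathcal N}c_{h(b(n))}(n).
\end{align*}

We need the following results of Waldspurger \cite{Wald1,Wald2}. Let
$\sigma\subset S_{3/2}$ be an irreducible representation of $\Mp_2(\A_f)$ that is
orthogonal to the unary theta series. Its Shimura lift $\pi$ is cuspidal of weight $2$.
\begin{enumerate}
\item[(a)] A local component $\sigma_p$ has a nonzero theta lift to
$(V(\Q_p),\kappa\det)$ exactly when it has a Whittaker model for $b\mapsto\psi(-\kappa b)$.
For each $p$ this holds for some square class of $\kappa$, and for almost all $p$ it
holds for every $\kappa$.
\item[(b)] Suppose all local lifts of $\sigma$ to $(B^0,\kappa\Nm)$ are nonzero. Then
$\pi\otimes\chi_{-\kappa}$ has root number $1$. If $L(1/2,\pi\otimes\chi_{-\kappa})\ne0$,
then $\sigma$ is the theta lift of the representation of $B^\times$ corresponding to
$\pi\otimes\chi_{-\kappa}$.
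\item[(c)] If $\pi\otimes\chi_{-\kappa}$ has root number $1$, then
$L(1/2,\pi\otimes\chi_{-\kappa'})\ne0$ for some rational $\kappa'$ arbitrarily close to
$\kappa$ at any given finite set of places.
\end{enumerate}

\begin{proposition}\label{PropOrthogonal}
If $f$ has a congruence family at $\ell$, then $\Lambda_f(h)=0$ whenever the image of $h$
is orthogonal to the unary theta series.
\end{proposition}
\begin{proof}
We may assume that $h\ne0$ takes values in a single irreducible $\sigma$.

We first reduce to weakly holomorphic forms. For a prime $p\equiv1\pmod{N\ell}$, the
operator $T(p^2)$ commutes with $K$. On $W$ and on the image of $h$ it acts on
coefficients by
\begin{align*}
	c(n)\mapsto c(p^2n)+\leg np c(n)+p\,c(n/p^2).
\end{align*}
It multiplies the nonholomorphic part of $\widehat f$ by $1+p$, because the shadow is a
combination of unary theta series. So $f'=f|(T(p^2)-1-p)$ is weakly holomorphic, and it
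has a congruence family. Its space $W'$ is a quotient of $W$, so we may restrict $h$ to
$W'^\vee\otimes\rho$. Using $\sqrt{p^2n}=p\sqrt n$ and $p\equiv1\pmod\ell$ to reindex the
sum, we find
\begin{align*}
	\Lambda_{f'}(h)=\Lambda_f\big(h|(T(p^2)-1-p)\big)=(\lambda_p-1-p)\Lambda_f(h),
\end{align*}
where $\lambda_p$ is the eigenvalue of $T(p^2)$ on the image of $h$. As
$|\lambda_p|\le2\sqrt p$, it is enough to treat $f'$. So we assume $f$ is weakly holomorphic.

Next we write $h$ in terms of theta series. As $\rho$ is cuspidal, its compact induction
$\Omega$ to $\Mp_2(\Q_\ell)$ is irreducible and contains $\rho$ once. Since $\sigma_\ell$
contains $\rho$, we have $\sigma_\ell\cong\Omega$. For the same reason the $e_s$ generate a
copy of $\Omega$ among the Schwartz functions on $B^0\otimes\Q_\ell$, and by Howe duality it
is the only copy. So for every admissible $\kappa$ the local lift of $\sigma_\ell$ to $B^0$
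is nonzero. The same is true at infinity, since $\kappa>0$ and the weight is $3/2$.
At the other places $B$ is split, so by (a) we can choose an admissible $\kappa$ for
which all local lifts are nonzero. By (b) and (c) we can also arrange that $\sigma$ is a
global theta lift.

For $\phi\in\mathcal S$ and $e\in\rho$ put
\begin{align*}
	\theta_g(\phi\otimes e)=\sum_{x\in B^0}\phi(g^{-1}xg)\,e(x)\,q^{\kappa\Nm x}.
\end{align*}
Write $\sigma=\sigma'\otimes\sigma_\ell$. We have shown that there is an automorphic form
$\varphi$ on $B^\times$, with the Hecke eigenvalues of a cusp form of weight $2$, such that
\begin{align*}
	\phi\otimes e\mapsto\int\theta_g(\phi\otimes e)\,\overline{\varphi(g)}\,dg
\end{align*}
is a nonzero map from $\mathcal S\otimes\rho$ to $\sigma'\otimes\rho$. It is onto, because
$\sigma'$ is irreducible. Since $K$ is compact, $h$ lifts to a $K$-equivariant map
$W^\vee\to\mathcal S$, which is the same as an element $\ff\in(W\otimes\mathcal S)^K$. That
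is, $h=\int h_g\,\overline{\varphi(g)}\,dg$, where
$h_g(\lambda\otimes e)=\theta_g((\lambda\circ\ff)\otimes e)$ for $\lambda\in W^\vee$.

We apply Section 3 to this $\ff$, with $M$ chosen so that $\varphi$ also has level $M$.
The integral is then a finite sum over supersingular points. By Lemma \ref{LemmaResidues},
\begin{align*}
	\Lambda_f(h_g)=\sum_{x}\frac{c^*_{\ff(g^{-1}xg)}(\kappa\Nm x)}{\sqrt{-\kappa}\,[x]}
	=\frac{R(g)}{\sqrt{-\kappa}},
\end{align*}
where $x$ runs over the unit vectors. So $\Lambda_f(h)$ is a multiple of the inner product
of $R$ and $\varphi$. For $p\equiv1\pmod{M\ell}$, Proposition \ref{PropEisenstein} says that
$R$ has $T_p$-eigenvalue $1+p$. The eigenvalue of $\varphi$ has absolute value at most
$2\sqrt p$. Hence the inner product is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremMock}]
In the variable $\ell\tau$, the maps $h$ are exactly the cusp forms of weight $3/2$ for
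$\Mp_2(\Z)$ with values in $\mathcal V^\vee$. We check that
\begin{align}\label{EqPrincipalPart}
	\sum_{n\in\mathcal N}b(n)q^{-n/\ell}
\end{align}
is allowed as the principal part of a form of weight $1/2$ with values in $\mathcal V$.

The matrices $\mat1t01$ in $K$ and $K_\ell$ multiply $b(n)$ by $\psi(nt)$, so the exponents
are correct. It remains to check that the center acts on $\mathcal V$ as it does on
$S_{3/2}$. Let $Z$ be a lift of $-1$ whose component at $\ell$ lies in the standard
splitting of $\SL_2(\Z_\ell)$. On all forms of weight $3/2$ it acts by the same scalar
$\zeta$, and $\zeta^2=-1$. Its component away from $\ell$ thus acts on $W^\vee$ by
$\zeta^{-1}=-\zeta$. Its component at $\ell$ acts on $\rho$ by $e(x)\mapsto e(-x)=-e(x)$,
since the discriminant of $\kappa\Nm$ has even valuation. So $Z$ acts on $\mathcal V$ by
$\zeta$, as required.

By Bruinier and Funke \cite[Propositions 3.5 and 3.11]{BF}, whose proofs apply to any
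representation with finite image, there is a harmonic Maass form $H$ of weight $1/2$ with
principal part (\ref{EqPrincipalPart}) and cuspidal shadow, and
\begin{align*}
	(h,\xi_{1/2}H)=\Lambda_f(h)
\end{align*}
for all $h$. By Proposition \ref{PropOrthogonal}, the components of $\xi_{1/2}H$ are
combinations of unary theta series. So the holomorphic parts of the components of $H$ are
mock theta functions of pole order at most $\nu/\ell$.

If $\delta$ is the class of $\nu$, then $c^*_w(\nu)=c_w(-\nu)$ is nonzero for some $w$, so
some component has pole order exactly $\nu/\ell$. If no negative exponent is divisible by
$\ell$, then $c^*_w(n)=c_w(-n)$ for all $n\in\mathcal N$. The second statement then follows
by taking $\delta$ to be the class of $s^2$, evaluating at $\widehat f\in W$, and taking
the coefficient of $e_s$.
\end{proof}

\section{Proofs of Theorems \ref{TheoremBound} and \ref{TheoremSharp}}

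In the next two statements, forms are for $\Mp_2(\Z)$ and take values in a unitary
representation of congruence type. We write $\|\cdot\|$ for the Petersson norm over the
standard fundamental domain. All implied constants are absolute. For a cusp form
$g=\sum a(n)q^n$ of weight $3/2$ we put
\begin{align*}
	A_g(t)=\sum_{0<n\le t}|a(n)|^2n^{-1/2}.
\end{align*}

\begin{lemma}\label{LemmaTheta}
If the components of $g$ are combinations of unary theta series, then
$A_g(t)\ll t^{1/2}\|g\|^2$ for $0<t\le1$.
\end{lemma}
\begin{proof}
Both sides add over orthogonal sums, so we may assume the representation is irreducible.
We use Skoruppa's decomposition \cite[Satz 1.8]{Skoruppa}. It shows that the span of the
unary theta series of weight $3/2$ is a direct sum of pairwise inequivalent irreducible
representations. Each is modeled on a subspace $Y$ of some Weil representation
$\C[\Z/2m\Z]$, namely an eigenspace of the orthogonal group of $\Z/2m\Z$ in the new part.
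The basis vectors $\mathfrak e_r$ with $r$ prime to $2m$ are new and are permuted freely by
this group, so $\dim Y\ge\phi(2m)/\sigma_0(m)$. Here $\phi$ is Euler's function and
$\sigma_0$ counts divisors.

By Schur's lemma, $g$ is isometric to a multiple of
$\sum_{r\in\Z}r\,\mathrm{pr}_Y(\mathfrak e_r)\,q^{r^2/4m}$ for one such $m$ and $Y$. With
$w(r)=|\mathrm{pr}_Y(\mathfrak e_r)|^2$ we then have
\begin{align*}
	A_g(t)=c\sum_{0<r\le2\sqrt{mt}}r\,w(r),
\end{align*}
where $c$ does not depend on $t$. Diagonal matrices modulo $4m$ permute the lines
$\C\mathfrak e_r$ by multiplying $r$ by units, so $w(r)$ depends only on $\gcd(r,2m)$. Also
$0\le w(r)\le1$, and the mean of $w$ is $\overline w=\dim Y/2m\gg m^{-1/4}$. By inclusion
and exclusion,
\begin{align*}
	\sum_{0<r\le x}w(r)=\overline wx+O(\sigma_0(2m)^2)=\overline w\big(x+O(\sqrt m)\big).
\end{align*}
Therefore $A_g(t)\ll c\,\overline w\,m\,t^{1/2}$ for $t\le1$, while
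$A_g(t_1)\gg c\,\overline w\,m$ for a large absolute constant $t_1$. Finally,
\begin{align*}
	\|g\|^2\ge\sum_n|a(n)|^2\int_1^\infty e^{-4\pi ny}y^{-1/2}\,dy\gg A_g(t_1).
\end{align*}
This proves the lemma.
\end{proof}

\begin{proposition}\label{PropGap}
There is an absolute constant $\gamma_0>0$ with the following property. If $H$ is a
harmonic Maass form of weight $1/2$ with unary theta shadow and with nonzero principal
part $\sum_{0<n\le\gamma}b(n)q^{-n}$, then $\gamma\ge\gamma_0$.
\end{proposition}
\begin{proof}
We may assume $\gamma\le1/2$. Put
\begin{align*}
	g=\xi_{1/2}H=\sum a(n)q^n,\qquad A=A_g(\gamma),\qquad B=\sum|b(n)|^2n^{1/2}>0.
\end{align*}
The Bruinier--Funke pairing gives $\|g\|^2=\sum\langle a(n),b(n)\rangle\le\sqrt{AB}$. With
Lemma \ref{LemmaTheta} we get
\begin{align}\label{EqSmallShadow}
	\|g\|^2\ll\gamma^{1/2}B,\qquad\qquad A\ll\gamma B.
\end{align}

Fix a smooth function $\chi$ that is $0$ on $(0,1]$ and $1$ on $[2,\infty)$. On the
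fundamental domain, with $\tau=x+iy$, put
\begin{align*}
	\widetilde H=H-\sum_n\chi(ny)\,b(n)q^{-n}.
\end{align*}
This extends to a smooth square integrable form of weight $1/2$. The term with index
$n$ is holomorphic except where $1\le ny\le2$, so
\begin{align*}
	\|\xi_{1/2}\widetilde H\|^2
	\ll\|g\|^2+\sum_nn^2|b(n)|^2\int_{1/n}^{2/n}y^{1/2}\,dy\ll B.
\end{align*}

On every congruence subgroup, the spectrum of the Laplacian of weight $1/2$ lies in
$\{3/16\}\cup[15/64,\infty)$, and the eigenvalue $3/16$ belongs to the holomorphic forms.
This is the consequence of Selberg's bound and the Shimura correspondence given in
\cite{Sarnak}. So there is a holomorphic form $\vartheta$ of weight $1/2$ with
\begin{align}\label{EqUpper}
	\|\widetilde H-\vartheta\|^2\le\frac{64}{3}\|\xi_{1/2}\widetilde H\|^2\ll B.
\end{align}

For $0<n\le\gamma$ and $1\le y\le2$, the coefficient of $e^{-2\pi inx}$ in
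$\widetilde H-\vartheta$ is
\begin{align*}
	e^{2\pi ny}\left(b(n)-\frac{\Gamma(1/2,4\pi ny)}{\sqrt{4\pi n}}\,\overline{a(n)}\right).
\end{align*}
As $\Gamma(1/2,4\pi ny)\le\sqrt\pi$, its squared length is at least
$|b(n)|^2/2-|a(n)|^2/4n$. We weight these squared lengths by $(n/\gamma)^{1/2}\le1$ and
integrate over $1\le y\le2$ to find
\begin{align*}
	\|\widetilde H-\vartheta\|^2\gg\gamma^{-1/2}\left(\frac B2-\frac A4\right).
\end{align*}
By (\ref{EqSmallShadow}) this contradicts (\ref{EqUpper}) when $\gamma$ is less than an
absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremBound}]
We apply Proposition \ref{PropGap} to the form $H$ from the proof of Theorem
\ref{TheoremMock}, with $\delta$ the class of $\nu$. This gives $\nu/\ell\ge\gamma_0$, so
we may take $C=1/\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremSharp}]
We use the operator and the filtration argument of Folsom, Kent, and Ono \cite{FKO}. Let
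$\mathcal M\subset\Z_\ell((q))$ be the module of $\ell$-adic modular forms of weight $2$ and
level one, in the sense of Serre \cite{Serre1,Serre2}, with a pole of order less than
$\ell$ at infinity. For $g\in\mathcal M$ we have
\begin{align*}
	\frac g\eta\,\Big|\,U_{\ell^2}=\frac{Lg}{\eta},
	\qquad\mbox{where}\qquad
	Lg=\left(g\,\frac{\eta(\ell^2\tau)}{\eta(\tau)}\right)\Big|\,U_{\ell^2}.
\end{align*}
The eta quotient is a modular function on $\Gamma_0(\ell^2)$ and is congruent to
$\Delta^{(\ell^2-1)/24}$ modulo $\ell$. So $L$ preserves $\mathcal M$, and $Lg$ has no pole.
Modulo $\ell$, the operator $U_\ell$ sends filtration $w$ to filtration at most
$\ell+(w-1)/\ell$. It follows that $L$ sends filtration $w$ to filtration at most
$\ell+3/2+w/\ell^2$, and these filtrations are congruent to $2$ modulo $\ell-1$. Thus some
power of $L$ takes any element of $\mathcal M/\ell\mathcal M$ into the forms of weight
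$\ell+1$, a space of dimension $d\le(\ell+13)/12$.

Consequently $L$ is locally finite on each $\mathcal M/\ell^r\mathcal M$, and
$e=\lim L^{n!}$ exists. By Nakayama's lemma $e\mathcal M$ has rank at most $d$. The weakly
holomorphic forms of weight $2$ and level one over $\Z_\ell$ with a pole of order at most
$d+2<\ell$ have rank $d+2$. So those with $eg=0$ have rank at least $2$.

For these $g$, the form $f=g/\eta$ has a congruence family. Its negative exponents are
among $-n-1/24$ with $0\le n\le d+2$, and at most one of these is divisible by $\ell$. We
choose $g\ne0$ so that this exponent does not occur. Then $\ell$ does not divide the
numerator of $\nu$, and $0<\nu\le d+2+1/24\le\ell/12+4$.
\end{proof}

\section{Proof of Theorem \ref{TheoremCrank}}

We compare the size of $S_X(\zeta,q)$ near $q=1$ with its size near other roots of unity,
where $\zeta=e^{2\pi i/t}$. For the ordinary crank the corresponding threshold $11$ appears
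in the asymptotics of Zapata Rol\'on \cite{ZR}. Here positivity and Bailey's Lemma take the
place of a transformation law.

We subtract from $X$ the Bailey pair that has the same $\beta_0$ and has $\beta_n=0$ for
$n\ge1$. Bailey's Lemma with $\rho_1=z$ and $\rho_2=z^{-1}$ then gives
\begin{align*}
	\aq{q}{\infty}S_X(z,q)=\sum_{n=1}^\infty
	\frac{q^n\left(\alpha_n-(-1)^nq^{n(n-1)/2}(1+q^n)\alpha_0\right)}{(1-zq^n)(1-z^{-1}q^n)}.
\end{align*}
For $z=\zeta$ the right side is bounded by a constant times a power of $(1-|q|)^{-1}$.
Let $q=e^{-u}$ with $u\to0^+$, and let $\omega$ be a root of unity of order $k$. The
transformation law for $\eta$ now gives
\begin{align}\label{EqCrankUpper}
	|S_X(\zeta,\omega q)|\le\exp\left(\frac{\pi^2}{6u}\left(\frac1{k^2}+o(1)\right)\right).
\end{align}

For a lower bound we write (\ref{EqSX}) as
\begin{align}\label{EqCrankPositive}
	S_X(\zeta,q)=\frac{\aq{q}{\infty}}{|\aq{\zeta q}{\infty}|^2}
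	\sum_{n=1}^\infty|\aq{\zeta q}{n-1}|^2q^n\beta_n(q).
\end{align}
All terms are nonnegative. A single term with $\beta_n\ne0$ shows that the sum is at least
a constant times a power of $u$. The logarithm of the product in front is
\begin{align*}
	\frac{2\operatorname{Re}\operatorname{Li}_2(\zeta)-\pi^2/6+o(1)}{u}
	=\frac{\pi^2}{6u}\left(1-\frac{12(t-1)}{t^2}+o(1)\right).
\end{align*}

By hypothesis the coefficient of $q^{An+B}$ in $S_X(\zeta,q)$ is zero for large $n$. So
$\sum_{\omega^A=1}\omega^{-B}S_X(\zeta,\omega q)$ is a polynomial in $q$. Every
$\omega\ne1$ in this sum has order at least $p$. Comparing the term $\omega=1$ with
(\ref{EqCrankUpper}) gives (\ref{EqCrankBound}). As $p\ge2$ we get $t\le14$. For
$t=p=\ell$ the inequality reads $\ell^2-1\le12(\ell-1)$, which is $\ell\le11$.

For the last statement, fix a small $x>0$ and keep only the term $n=\lfloor x/u\rfloor$ in
(\ref{EqCrankPositive}). We have $\aq{q}{n}\le x^n$ and $q^{Dn^2+n}\ge e^{-(D+1)xn}$, and
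each $|1-\zeta q^j|$ is bounded below in terms of $t$. So this term is at least $(c'/x)^n$,
where $c'>0$ does not depend on $x\le1$. For $x<c'$ this grows exponentially in $1/u$, so
(\ref{EqCrankBound}) is strict. This completes the proof.

\section{Concluding Remarks}

The constant in Theorem \ref{TheoremBound} is effective, but we have not computed it.
Garvan's congruences modulo powers of $13$ show that $C\ge312$. By Theorem
\ref{TheoremMock}, the value $C=312$ would follow if no mock theta function has a positive
pole order smaller than $1/312$. In that case $13$ would be the largest prime, away from the
level, at which a form with $\nu=1/24$ can have a congruence family.

Two natural extensions are not proved here. The first is Theorem \ref{TheoremBound} for a
single congruence modulo $\ell$. Our method would need a version of Proposition
\ref{PropGap} in characteristic $\ell$, where the Laplacian is not available. The second
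concerns Bailey pairs whose spt-type functions are mixed mock modular forms. Theorem
\ref{TheoremCrank} applies to these pairs when they are positive, but Theorem
\ref{TheoremBound} does not.

\end{document}
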